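\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dt}{\Delta t}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bM}{\mathbf{M}}

\title{Entropy production controls the long-time error\\ of splitting schemes and parallel KMC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the information lost by a splitting scheme for a locally interacting jump process is controlled by the entropy that the simulation produces. For the Lie ($p=1$) and Strang ($p=2$) schemes of parallel Kinetic Monte Carlo (KMC), the relative entropy between simulated and exact data, recorded at intervals of order one or longer, is at most $C\Dt^{2p}$ times the sum of the entropy production and the Shannon entropy of the data. The constant depends only on a local bound on the rates, and no mixing assumption is made. Under detailed balance the entropy production never exceeds the initial free energy. The relative entropy per site is then $O(\Dt^{2p})$ uniformly in time and in system size, from every initial state and at every temperature. For the Strang scheme we also deduce that slow relaxation rates, integrated autocorrelations and mean exit times have relative error $O(\Dt^2)$, however long these time scales are. Examples show that the orders are optimal and that neither term of the bound can be removed.
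\end{abstract}

\section{Introduction}
\label{sec:intro}
Operator splitting is a standard way to run Kinetic Monte Carlo (KMC) in parallel. The lattice is cut into cells, the cells are sorted into a few groups, and the groups are advanced in turn over a window $\Dt$, with communication only between turns~\cite{ShimAmar,spparks,AKPTX}. Such codes are used when the system is large and its evolution is slow, as in nucleation, coarsening, diffusion over long distances and relaxation near a critical point. One would like to know whether a window $\Dt$ chosen from the microscopic rates alone gives the right answer on these long time scales.

Classical numerical analysis does not decide this. Arampatzis, Katsoulakis and Plech\'a\v{c}~\cite{AKP} proved weak error bounds for macroscopic observables that are independent of the number $N$ of sites, on bounded time intervals. For the whole configuration at time $T$, commutator estimates give a total variation error $O(NT\Dt^2)$ for the Strang scheme; see~\cite{Wang}, which treats the more general Lindblad equations. The usual estimates that are uniform in $T$ rest on Poisson equations or contraction rates~\cite{MST,Mitrophanov}, and their constants deteriorate when relaxation is slow.

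Gourgoulias, Katsoulakis and Rey-Bellet~\cite{GKR} proposed to measure the long-time error by the relative entropy rate (RER) of the scheme with respect to the exact process. For spin-flip dynamics on a fixed lattice they showed that the RER is $O(\Dt)$ for Lie and $O(\Dt^2)$ for Strang as $\Dt\to0$, and in~\cite{GKR2} they studied the loss of reversibility in the same way. The relative entropy on path space, however, grows like $T$ times the RER. The resulting bound for stationary averages involves an integrated autocorrelation~\cite{Dupuis}, so it too depends on the speed of mixing.

The idea of the present work is that a splitting scheme does nothing but reorder local updates, and that the order matters only to the extent that the updates change the \emph{law} of the system. An update that changes the law produces entropy. This suggests charging the error to the entropy production, and our main result (Theorem~\ref{th:main}) does so. For data recorded at intervals of at least $1/\Gamma$ it reads
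\begin{equation}
\label{eq:informal}
R(\text{simulated data}\,|\,\text{exact data})\le C(\Gamma\Dt)^{2p}\,\big(\text{entropy production}+\text{entropy of the data}\big).
\end{equation}
Here $R$ is the relative entropy, $\Gamma$ bounds the total rate of the events that interact with a given one, $p=1$ for Lie, $p=2$ for Strang, and $C$ is an absolute constant. The entire final configuration may be included in the data at no cost.

Under detailed balance the entropy production is bounded for all time by the initial free energy, which is $O(N)$. For the Strang scheme we obtain a relative entropy $O(\Dt^4)$ per site, and a total variation error $O(\sqrt N\Dt^2)$, uniformly in $T$. This covers critical points, phase coexistence, conservation laws and kinetic constraints. We also find that the RER of any observed quantity is at most $O(\Dt^4)$ times its own entropy rate, and that the spectral gap and all metastable rates have relative error $O(\Dt^2)$, uniformly in $N$. To our knowledge, no estimate for parallel KMC that is uniform in both time and volume was previously known without a mixing hypothesis.

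Several ideas from other areas are related to~\eqref{eq:informal}. Entropy production bounds the linear response of stationary currents to a change of kinetic barriers~\cite{PAE}. For diffusions, the relative entropy of two solutions is bounded by an integral of Fisher information type~\cite{BRS}. Errors are charged to a potential, in place of the number of steps, in the analysis of regular branching programs~\cite{BRRY}, and to information measures of the target in the analysis of discrete diffusion samplers~\cite{DHW}. The sum of entropy production and information is the quantity in the second law with feedback~\cite{SagawaUeda}. In Hilbert space, Trotter errors for unitary dynamics can be bounded by the energy of the state, with a bound linear in time and logarithmic in $N$~\cite{MizutaKuwahara}, and the detectability lemma compares the gaps of a sum and of a product of local projections up to a constant factor~\cite{AAV}. Our proof starts from the short-time percolation construction of Harris~\cite{Harris}. Its main new steps are an entropy inequality for one cluster of updates and a comparison in which isolated updates pay for all larger clusters.

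Section~\ref{sec:background} describes the schemes, and Section~\ref{sec:info} introduces the information metrics and the entropy production. In Section~\ref{sec:main} we state the main theorem and reduce it to a stability inequality, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:consequences} draws the consequences for observables and for the choice of $\Dt$. Section~\ref{sec:examples} shows by examples that the theorem is sharp.

\section{Background}
\label{sec:background}
Let $S$ be a finite state space. Measures are row vectors and functions are column vectors, so $\nu f$ is the mean of $f$ under $\nu$. We consider a continuous time Markov chain with generator
\[
L=\sum_{x\in V}L_x,\qquad L_xf(\si)=\sum_{\si'\ne\si}q_x(\si,\si')\big(f(\si')-f(\si)\big),
\]
where $V$ is a finite set of \emph{event types}, and we write $P_t=e^{tL}$. Fix $\lambda_x>0$ with $\sum_{\si'\neq\si}q_x(\si,\si')\le\lambda_x/2$ for all $\si$. Then
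\begin{equation}
\label{eq:lazy}
K_x:=I+L_x/\lambda_x\quad\text{is a stochastic matrix with}\quad K_x(\si,\si)\ge\tfrac12 .
\end{equation}
Locality is expressed by a reflexive and symmetric relation $\sim$ on $V$ such that $L_xL_y=L_yL_x$ whenever $x\not\sim y$. The only parameter in our constants is the local rate
\[
\Gamma:=\max_{x\in V}\sum_{y\sim x}\lambda_y .
\]
In a lattice model, $x$ is a site for spin flips and a bond for spin exchanges. We let $x\sim y$ if one of the two events can change a spin that the other reads or changes. For bounded rates of finite range, $\Gamma$ does not depend on the size of the lattice.

\subsection{Splitting schemes for parallel lattice KMC}
Let $G_1,\dots,G_m$ be any partition of $V$ and put $L^{(j)}=\sum_{x\in G_j}L_x$. One step of the scheme has transition matrix
\begin{align*}
Q&=e^{\Dt L^{(1)}}\cdots e^{\Dt L^{(m)}} &&\text{(Lie, $p=1$)},\\
Q&=e^{\frac{\Dt}2L^{(1)}}\cdots e^{\frac{\Dt}2L^{(m)}}\,e^{\frac{\Dt}2L^{(m)}}\cdots e^{\frac{\Dt}2L^{(1)}} &&\text{(Strang, $p=2$)}.
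\end{align*}
Thus $p$ is the global order, one less than the local order used in~\cite{GKR}. In parallel KMC each group is a union of cells that do not interact, so each factor is simulated on independent processors. We place no restriction on $m$ or on the cells.

\subsection{Marks and clusters}
\label{sec:marks}
Fix $n\ge1$ and $\tau=n\Dt$. Independently for each $x$, take a Poisson number of \emph{marks} of type $x$, with mean $\lambda_x\tau$. Give each mark an independent time $l+t$, where $l$ is uniform on $\{0,\dots,n-1\}$ and $t\in[0,1]$ is independent of $l$. Then apply the kernels $K_x$ of the marks in order of increasing time.

If $t$ is uniform on $[0,1]$, this is the uniformization of the exact process, and the mean of the product of the kernels is $P_\tau$. If $t$ is uniform on $[\frac{j-1}m,\frac jm]$ for marks with type in $G_j$, it is the uniformization of $n$ Lie steps. If $t$ is uniform on the union of $[\frac{j-1}{2m},\frac j{2m}]$ and its image under $t\mapsto1-t$, it is the uniformization of $n$ Strang steps. In the last two cases the mean of the product is $Q^n$. The numbers of marks have the same law in all three cases.

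Join two marks if their types are related by $\sim$, and call the connected components \emph{clusters}. We identify a cluster with the vector $\gamma=(\gamma_x)_{x\in V}$ that counts its marks of each type, and write $|\gamma|=\sum_x\gamma_x$. Given the numbers of marks, the orders within different clusters are independent. Within a cluster of $k$ marks, each of the $k!$ orders $\pi$ has probability $1/k!$ for the exact process. We denote its probability for the scheme by $\rho(\pi)/k!$, so that $0\le\rho\le k!$. If $K_\pi$ is the product of the $k$ kernels in the order $\pi$, we set
\[
P_\gamma=\frac1{k!}\sum_\pi K_\pi,\qquad Q_\gamma=\frac1{k!}\sum_\pi\rho(\pi)K_\pi .
\]
Kernels from different clusters commute. Hence, with $\omega$ the random set of clusters,
\begin{equation}
\label{eq:clusters}
P_\tau=\E\prod_{\gamma\in\omega}P_\gamma,\qquad Q^n=\E\prod_{\gamma\in\omega}Q_\gamma ,
\end{equation}
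where the products may be taken in any order.

\section{Information metrics and entropy production}
\label{sec:info}
We write $R(\nu|\nu')=\sum\nu\log(\nu/\nu')$ for the relative entropy, $\Ent$ for the Shannon entropy of a law or of a random variable, and $I(\,\cdot\,;\,\cdot\,|\,\cdot\,)$ for conditional mutual information. We use the chain rule, Pinsker's inequality and the concavity of $\Ent$ (see~\cite{CoverThomas}), as well as the Gibbs variational formula
\begin{equation}
\label{eq:DV}
R(\nu|\nu')=\sup_{\phi}\big\{\nu\phi-\log\nu'e^{\phi}\big\}.
\end{equation}
The Hellinger distance $d(\nu,\nu')=\big(\sum(\sqrt\nu-\sqrt{\nu'})^2\big)^{1/2}$ is a metric. It does not increase when a stochastic matrix is applied to both arguments, and $d^2\le R$. We measure the effect of one update on a law $\nu$ by
\[
D_x(\nu):=d(\nu,\nu K_x)^2 .
\]

As is usual in stochastic thermodynamics~\cite{LebowitzSpohn}, a jump $\si\to\si'$ of type $x$ releases a \emph{heat} $w_x(\si,\si')$, defined below. The mean heat of one update is $g_x(\si)=\sum_{\si'\ne\si}K_x(\si,\si')w_x(\si,\si')$. We always assume one of the following two conditions.
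\begin{itemize}
\item[(E)] \emph{Equilibrium dynamics.} There is a strictly positive probability measure $\mu$ with $\mu L_x=0$ for every $x$. We put $w_x(\si,\si')=\log\big(\mu(\si')/\mu(\si)\big)$.
\item[(D)] \emph{Driven dynamics.} For every $x$, $q_x(\si,\si')>0$ if and only if $q_x(\si',\si)>0$. We put $w_x(\si,\si')=\log\big(q_x(\si,\si')/q_x(\si',\si)\big)$ and require that $L_yg_x=0$ for $y\not\sim x$.
\end{itemize}
Condition (E) holds if each $L_x$ satisfies detailed balance with respect to $\mu$. Examples are Glauber and Kawasaki dynamics, kinetically constrained models, and the Arrhenius adsorption/desorption model simulated in~\cite{GKR}. The initial law may be arbitrarily far from $\mu$. In the lattice setting the last requirement in (D) is automatic, because $g_x$ depends only on spins that $x$ reads. Both conditions presume that a jump and its reverse belong to the same event type; for diffusion, this means that one partitions the bonds. In both cases
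\begin{equation}
\label{eq:swap}
g_x+K_xg_y=g_y+K_yg_x\qquad(x\not\sim y).
\end{equation}
Indeed, both sides equal $(K_xK_y-I)\log\mu$ under (E), and $g_x+g_y$ under (D).

The \emph{entropy production} of $n$ steps of the scheme started from $\nu$ is
\[
\EP_n(\nu):=\Ent(\nu Q^n)-\Ent(\nu)+\E\big[\text{total heat of the jumps made in these steps}\big].
\]
It is additive: $\EP_{n+n'}(\nu)=\EP_n(\nu)+\EP_{n'}(\nu Q^n)$. Under (E) the heat telescopes, and $\EP_n$ is the decrease of free energy,
\begin{equation}
\label{eq:free}
\EP_n(\nu)=R(\nu|\mu)-R(\nu Q^n|\mu).
\end{equation}
This is the physical entropy production, counted jump by jump. It differs from the entropy production of the skeleton chain $Q$ studied in~\cite{GKR2}.

\begin{lemma}[Changing the law produces entropy]
\label{lem:second}
For all $x$ and $\nu$,
\[
\Ent(\nu K_x)-\Ent(\nu)+\nu g_x\ \ge\ \tfrac12D_x(\nu).
\]
\end{lemma}
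\begin{proof}
Let $\tilde K(\si',\si)=\mu(\si)K_x(\si,\si')/\mu(\si')$ under (E), and $\tilde K=K_x$ under (D). In both cases $\tilde K$ is stochastic, has the same diagonal as $K_x$, and satisfies $w_x(\si,\si')=\log\big(K_x(\si,\si')/\tilde K(\si',\si)\big)$ for every possible jump. The left-hand side is therefore the relative entropy of $\nu(\si)K_x(\si,\si')$ with respect to $(\nu K_x)(\si')\tilde K(\si',\si)$, as measures on $S\times S$. Bound it below by the squared Hellinger distance, keep only the terms with $\si=\si'$, and use~\eqref{eq:lazy}.
\end{proof}

\section{Long-time error in terms of entropy production}
\label{sec:main}
A simulation seldom stores its whole path. It records a few observables at chosen times, and it may stop when something has happened. The next definition covers these situations.

\begin{definition}[Observation protocol]
Fix integers $r,n_*\ge1$ and a law $\nu$, and call $\tau_*=n_*\Dt$ the \emph{resolution}. Draw $X_0$ from $\nu$. For $j=0,\dots,r-1$, do the following.
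\begin{enumerate}
\item Record an observation $Y_j$, with values in a finite set, drawn from a prescribed law that depends on $X_j$ and on $Y_{<j}=(Y_0,\dots,Y_{j-1})$.
\item Evolve the state for a time $n_j\Dt$ and call the result $X_{j+1}$. Here $n_j$ is a prescribed function of $Y_{\le j}$ with values in $\{0\}\cup\{n_*,n_*+1,\dots\}$.
\end{enumerate}
The \emph{data} are $Y=(Y_0,\dots,Y_{r-1})$ and the final state $X_r$. We denote their joint law by $\mathbb Q$ if the evolution is by the scheme, and by $\mathbb P$ if it is exact.
\end{definition}

The entropy production of the protocol and the information that it extracts are
\[
\EP=\Ent(X_r)-\Ent(X_0)+\E[\text{total heat}],\qquad
\mathcal I=\sum_{j=0}^{r-1}I(X_j;Y_j\,|\,Y_{<j})\le\Ent(Y).
\]
Both are computed for the scheme, so the following bound is of \emph{a posteriori} type.

\begin{theorem}
\label{th:main}
There are absolute constants $c,C>0$ with the following property. Assume \textup{(E)} or \textup{(D)}, let $\Gamma\Dt\le c$, and set
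\begin{equation}
\label{eq:eps}
\eps=C\,\frac{(\Gamma\Dt)^{2p}}{\min\{1,\Gamma\tau_*\}^{p}} .
\end{equation}
Then every observation protocol with resolution $\tau_*$ satisfies
\[
R(\mathbb Q|\mathbb P)\le\eps\,(\EP+\mathcal I).
\]
In particular, under \textup{(E)}, $R(\mathbb Q|\mathbb P)\le\eps\,\big(R(\nu|\mu)+\Ent(Y)\big)$.
\end{theorem}

\begin{remark}
If every step is observed, then $\tau_*=\Dt$ and $\eps=C(\Gamma\Dt)^p$. These are the orders of the RER found in~\cite{GKR}. The order doubles once the observations are a time $1/\Gamma$ apart.
\end{remark}

The theorem follows from a stability inequality. The coefficient of $R(\nu|\nu')$ in it is exactly one, and this is why errors are not amplified over long times.

\begin{proposition}
\label{prop:stability}
Under the assumptions of Theorem~\ref{th:main}, for all $n\ge n_*$ and all laws $\nu,\nu'$,
\begin{equation}
\label{eq:stability}
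R(\nu Q^n|\nu'P_{n\Dt})\le R(\nu|\nu')+\eps\,\EP_n(\nu).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}, given Proposition~\ref{prop:stability}]
Let $R_j$ be the relative entropy between the laws of $(Y_{<j},X_j)$ for the scheme and for the exact process. Thus $R_0=0$ and $R_r=R(\mathbb Q|\mathbb P)$. Adjoining $Y_j$ does not change $R_j$, because $Y_j$ is drawn by the same rule in both cases. Condition on $Y_{\le j}$, which fixes $n_j$, and apply~\eqref{eq:stability} to the two conditional laws of $X_j$; the inequality is trivial if $n_j=0$. By the chain rule,
\[
R_{j+1}\le R_j+\eps\big(\Ent(X_{j+1}|Y_{\le j})-\Ent(X_j|Y_{\le j})+\E[\text{heat of stage }j]\big).
\]
Now $\Ent(X_j|Y_{\le j})=\Ent(X_j|Y_{<j})-I(X_j;Y_j|Y_{<j})$. Summing over $j$ and using $\Ent(X_r|Y)\le\Ent(X_r)$ gives the first claim. Under (E), as in~\eqref{eq:free},
\begin{equation}
\label{eq:free2}
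\EP=R(\nu|\mu)-R(\text{law of }X_r\,|\,\mu)\le R(\nu|\mu),
\end{equation}
which gives the second.
\end{proof}

\section{Cluster analysis for parallel KMC}
\label{sec:proof}
We now prove Proposition~\ref{prop:stability}, in the notation of Section~\ref{sec:marks}. We first treat one cluster, then a short block of $n$ steps, and finally arbitrary times.

\subsection{The order of the marks in a cluster}
The accuracy of the scheme enters only through the next lemma, which takes the place of the usual commutator calculation.

\begin{lemma}
\label{lem:order}
For a cluster with $k$ marks, $\rho\equiv1$ if $k\le p$, and $|\rho-1|\le2(k^2/n)^p$ if $k^2\le n$.
\end{lemma}
\begin{proof}
If the marks occur in the order $\pi$, the steps $l$ in which they fall cut $\pi$ into consecutive nonempty runs, of lengths $k_1,\dots,k_b$ say. Hence
\[
\rho(\pi)=\frac{k!}{n^k}\sum_{b=1}^k\binom nb\sum_{k_1+\dots+k_b=k}\ \prod_{i=1}^b\alpha_i ,
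\]
where $\alpha_i$ is the probability that the variables $t$ of the $i$th run are in the order prescribed by $\pi$. For the exact process the same formula holds with $\alpha_i=1/k_i!$, and it gives $1$. For the scheme, $\alpha_i=1/k_i!$ whenever $k_i\le p$. This is trivial for $k_i=1$. For Strang and $k_i=2$, it holds because the two variables are independent, atomless and symmetric under $t\mapsto1-t$.

The two formulas therefore differ only in terms with some $k_i>p$, and these have $s:=k-b\ge p$. There are $\binom{k-1}s$ compositions of $k$ into $k-s$ parts, and both products lie in $[0,1]$. Thus
\[
|\rho(\pi)-1|\le\sum_{s=p}^{k-1}\binom{k-1}s\frac{k!}{(k-s)!}\,n^{-s}\le\sum_{s=p}^{k-1}\frac{(k^2/n)^s}{s!},
\]
which implies both claims.
\end{proof}

\subsection{The error made by one cluster}
In view of~\eqref{eq:DV}, the quantity to estimate is
\[
\Psi_\gamma(\nu,\phi):=\nu\big(Q_\gamma\phi-\log P_\gamma e^\phi\big),\qquad\phi:S\to\mathbb R .
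\]
We compare it with $D_x(\nu)$ and with the truncated energy
\[
E_x(\nu,\phi):=\sum_{\si,\si'}\nu(\si)K_x(\si,\si')\min\big\{1,(\phi(\si')-\phi(\si))^2\big\}.
\]

\begin{lemma}
\label{lem:cluster}
There is an absolute constant $A\ge1$ such that, for all $\nu$ and $\phi$:
\begin{enumerate}
\item[\textup{(i)}] if $\gamma$ is a single mark of type $x$, then $\Psi_\gamma\le-E_x/72$;
\item[\textup{(ii)}] if $|\gamma|\le p$, then $\Psi_\gamma\le0$;
\item[\textup{(iii)}] for every $\gamma$, $\Psi_\gamma\le A^{|\gamma|}\sum_x\gamma_x\big(E_x+n^{-2p}D_x\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=|\gamma|$, $D=\sum_x\gamma_xD_x(\nu)$, $E=\sum_x\gamma_xE_x(\nu,\phi)$ and $\delta=\max_\pi|\rho(\pi)-1|$. Number the marks $1,\dots,k$ and let $K_i$ be the kernel of mark $i$. Under a law $\bP$, let $\pi$ be a uniform order, let $Z_0$ be independent of $\pi$ with law $\nu$, and let $Z_j$ be drawn from $K_{\pi(j)}(Z_{j-1},\cdot)$ for $j=1,\dots,k$. Let $\bQ$ have density $\rho(\pi)$ with respect to $\bP$. The two laws agree conditionally on $\pi$, and $Z_0$ is independent of $\pi$ under both. With $\theta(u)=\max\{-1,\min\{1,u\}\}$, define
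\begin{gather*}
\xi_j=\phi(Z_j)-\phi(Z_{j-1}),\qquad U_j=\phi(Z_j)-\phi(Z_0),\qquad U=U_k,\\
\tilde U=\sum_{j=1}^k\theta(\xi_j),\qquad W=\sum_{j=1}^k\theta(\xi_j)^2,\qquad \ell=\log\E_\bP[e^U|Z_0].
\end{gather*}
Then $\Psi_\gamma=\E_\bQ[U-\ell]$.

\medskip\noindent\emph{Step 1: the truncated increments depend little on the order.}
Let $y(\pi)=\E[\tilde U|\pi]$ and $v(\pi)=\E[W|\pi]$. We claim that, for all $\pi$ and $\pi'$,
\begin{equation}
\label{eq:step1}
v(\pi)\le2(E+k^2D),\qquad |y(\pi)-y(\pi')|\le2k\sqrt D\,\big(\sqrt{v(\pi)}+\sqrt{v(\pi')}\big).
\end{equation}
Let $\nu_{\pi,i}$ be the law, given $\pi$, of the state just before mark $i$ is applied. For stochastic matrices $K,K'$ we have
\[
d(\nu KK',\nu)\le d(\nu KK',\nu K')+d(\nu K',\nu)\le d(\nu K,\nu)+d(\nu K',\nu).
\]
By induction and the Cauchy--Schwarz inequality, $d(\nu_{\pi,i},\nu)\le\sqrt{kD}$.

Let $f_i(\si)$ and $h_i(\si)$ be the means of $\theta(\phi(\si')-\phi(\si))$ and of its square when $\si'$ is drawn from $K_i(\si,\cdot)$. Then $f_i^2\le h_i\le1$, and
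\[
y(\pi)=\sum_i\nu_{\pi,i}f_i,\qquad v(\pi)=\sum_i\nu_{\pi,i}h_i,\qquad E=\sum_i\nu h_i .
\]
Pointwise, $\nu_{\pi,i}\le2\nu+2(\sqrt{\nu_{\pi,i}}-\sqrt\nu)^2$. Hence $\nu_{\pi,i}h_i\le2\nu h_i+2kD$, and summing over $i$ gives the first inequality in~\eqref{eq:step1}. Factoring a difference of squares and using Cauchy--Schwarz, we also have
\[
|\nu_{\pi,i}f_i-\nu_{\pi',i}f_i|\le d(\nu_{\pi,i},\nu_{\pi',i})\Big(\sqrt{\nu_{\pi,i}h_i}+\sqrt{\nu_{\pi',i}h_i}\Big).
\]
The distance here is at most $2\sqrt{kD}$, and $\sum_i\sqrt{\nu_{\pi,i}h_i}\le\sqrt{k\,v(\pi)}$. This gives the second inequality.

Since $\rho-1$ has mean zero, $\E_\bQ\tilde U-\E_\bP\tilde U$ is the average of $(\rho(\pi)-1)(y(\pi)-y(\pi'))$ over independent uniform $\pi,\pi'$. It is also at most $\max|y(\pi)-y(\pi')|$. So~\eqref{eq:step1} yields the two bounds
\begin{equation}
\label{eq:truncated}
\E_\bQ\tilde U-\E_\bP\tilde U\le4\delta k\sqrt{D\,\E_\bP W},\qquad
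\E_\bQ\tilde U-\E_\bP\tilde U\le6(E+k^2D).
\end{equation}

\medskip\noindent\emph{Step 2: a bound for small $\delta$.}
Write $\Psi_\gamma=\E_\bQ U-\E_\bP U-J$, where
\[
J=\E_\bP[\ell-U]=\E_\bP\big[e^{U-\ell}-1-(U-\ell)\big].
\]
The function $\chi(u)=\min\{u^2,|u|\}$ satisfies $\chi(u)\le3(e^u-1-u)$ and $\chi(u-u')\le4\chi(u)+4\chi(u')$. By~\eqref{eq:lazy}, given $\pi,Z_0,\dots,Z_j$, the event $Z_k=Z_j$ has probability at least $2^{j-k}$. Therefore
\[
\E_\bP\chi(U_j-\ell)\le2^{k-j}\,\E_\bP\chi(U-\ell)\le3\cdot2^{k-j}J\qquad(0\le j\le k).
\]
Since $\xi_j=(U_j-\ell)-(U_{j-1}-\ell)$, it follows that
\[
\Xi:=\E_\bP\sum_{j=1}^k\chi(\xi_j)\le36\cdot2^kJ,\qquad\text{that is,}\qquad J\ge a\,\Xi\quad\text{with }a:=\frac1{36\cdot2^k}.
\]
Both $W$ and $|U-\tilde U|$ are at most $\sum_j\chi(\xi_j)$. With the first bound in~\eqref{eq:truncated} we obtain
\[
\Psi_\gamma\le4\delta k\sqrt{D\,\Xi}+\delta\,\Xi-a\,\Xi .
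\]
If $k\le p$, then $\delta=0$ by Lemma~\ref{lem:order}, and (ii) follows. If $k=1$, we have in addition $a=1/72$ and $\Xi\ge\E_\bP W=E$, which proves (i). In general, maximizing over $\Xi$ gives
\begin{equation}
\label{eq:small}
\Psi_\gamma\le8k^2\delta^2D/a\qquad\text{if }\delta\le a/2 .
\end{equation}

\medskip\noindent\emph{Step 3: a bound for all $\delta$.}
We show that
\begin{equation}
\label{eq:crude}
\Psi_\gamma\le22k^4(E+D).
\end{equation}
Let $B$ be the event that $|\xi_j|>1$ for some $j$. Let $\bP_\si$ and $\bQ_\si$ be the two laws given $Z_0=\si$, and put $\alpha=\bQ_\si(B)$, $\beta=\bP_\si(B)$. By~\eqref{eq:lazy}, $1-\beta\ge2^{-k}$. Treating $\beta\le\frac12$ and $\beta>\frac12$ separately, we get $-\log(1-\beta)\le2k\beta$. Define the probability measure
\[
\bM=\mathbf 1_B\,\bQ_\si+(1-\alpha)\,\bP_\si(\,\cdot\,|B^c).
\]
Its density with respect to $\bP_\si$ is at most $k!$ on $B$ and at most $1/(1-\beta)$ on $B^c$. Hence
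\[
R(\bM|\bP_\si)\le k^2\alpha+2k\beta,\qquad\|\bM-\bP_\si\|_{1}\le\alpha+\beta+|\alpha-\beta|\le2(\alpha+\beta).
\]
By~\eqref{eq:DV}, $\ell\ge\E_\bM U-R(\bM|\bP_\si)$. Moreover $\bM=\bQ_\si$ on $B$, $U=\tilde U$ on $B^c$, and $|\tilde U|\le k$. Therefore
\[
\E_{\bQ_\si}U-\ell\le\E_{\bQ_\si}\tilde U-\E_\bM\tilde U+R(\bM|\bP_\si)
\le\E_{\bQ_\si}\tilde U-\E_{\bP_\si}\tilde U+4k^2(\alpha+\beta).
\]
Average over $\si$ with weights $\nu(\si)$. Since $\mathbf 1_B\le W$, the average of $\alpha+\beta$ is at most $4(E+k^2D)$ by~\eqref{eq:step1}. With the second bound in~\eqref{eq:truncated} we get $\Psi_\gamma\le(6+16k^2)(E+k^2D)$, which implies~\eqref{eq:crude}.

\medskip\noindent\emph{Step 4: proof of \textup{(iii)}.}
Let $\delta_0=2(k^2/n)^p$. If $\delta_0\le a/2$, then $k^2\le n$, so $\delta\le\delta_0$ by Lemma~\ref{lem:order} and~\eqref{eq:small} applies. Otherwise $1\le4\delta_0^2/a^2$, and we use~\eqref{eq:crude}. In both cases
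\[
\Psi_\gamma\le22k^4\big(E+4a^{-2}\delta_0^2D\big).
\]
Since $\delta_0^2\le4k^8n^{-2p}$ and $a^{-2}=36^2\cdot4^k$, this proves (iii).
\end{proof}

\subsection{Isolated marks pay for all clusters}
Give a cluster the weight $z(\gamma)=\prod_x(\lambda_x\tau)^{\gamma_x}/\gamma_x!$. We need the standard tree-graph bound
\begin{equation}
\label{eq:tree}
\sum_{|\gamma|=k}z(\gamma)\gamma_x\le\lambda_x\tau\,(e\Gamma\tau)^{k-1}.
\end{equation}
To see it, note that the left-hand side is $1/(k-1)!$ times the sum of $\prod_i(\lambda_{x_i}\tau)$ over all sequences $(x_1,\dots,x_k)$ that have $x_1=x$ and are connected under $\sim$. Each such sequence has a spanning tree on $\{1,\dots,k\}$. There are $k^{k-2}$ trees. Summing from the leaves inwards, each contributes at most $\lambda_x\tau(\Gamma\tau)^{k-1}$. Finally, $k^{k-2}/(k-1)!\le e^{k-1}$.

\begin{lemma}[One block]
\label{lem:block}
There are absolute constants $c_0\in(0,1)$ and $C_0$ such that, if $\tau=n\Dt\le c_0/\Gamma$, then for all $\nu$ and $\phi$,
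\[
\nu\big(Q^n\phi-\log P_\tau e^\phi\big)\le C_0\,(\Gamma\Dt/n)^p\,\EP_n(\nu),\qquad\text{and}\qquad\EP_n(\nu)\ge0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: telescoping.}
Attach to each cluster of $\omega$ an independent label, uniform on $(0,1)$, and regard the labels as part of $\omega$. For $u\in(0,1)$ put
\[
\nu^{\omega,u}=\nu\prod_{\text{label of }\gamma\,<\,u}Q_\gamma,\qquad
\phi^{\omega,u}=\log\Big(\prod_{\text{label of }\gamma\,>\,u}P_\gamma\Big)e^\phi .
\]
List the clusters as $\gamma^1,\dots,\gamma^M$ by increasing label. Let $\nu_j=\nu Q_{\gamma^1}\cdots Q_{\gamma^j}$ and $\phi_j=\log P_{\gamma^{j+1}}\cdots P_{\gamma^M}e^\phi$. Then $\nu_j\phi_j-\nu_{j-1}\phi_{j-1}=\Psi_{\gamma^j}(\nu_{j-1},\phi_j)$. By~\eqref{eq:clusters} and the concavity of the logarithm,
\begin{equation}
\label{eq:telescope}
\nu\big(Q^n\phi-\log P_\tau e^\phi\big)\le\E[\nu_M\phi_M-\nu_0\phi_0]=\E\sum_{(\gamma,u)\in\omega}\Psi_\gamma(\nu^{\omega,u},\phi^{\omega,u}).
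\end{equation}
The pair $(\nu^{\omega,u},\phi^{\omega,u})$ is unchanged if the cluster with label $u$ is deleted from $\omega$.

\medskip\noindent\emph{Step 2: replacing a cluster by one of its marks.}
Write $\omega\not\sim\gamma$ if no type present in $\omega$ is related to a type present in $\gamma$, and define $\omega\not\sim x$ likewise. A given family of mutually unrelated clusters is the set of all clusters with probability $e^{-\tau\sum_x\lambda_x}\prod_\gamma z(\gamma)$. Consequently, for bounded measurable $F$,
\begin{equation}
\label{eq:mecke}
\E\sum_{(\gamma,u)\in\omega}F\big(\gamma,u,\omega\setminus\{(\gamma,u)\}\big)=\sum_\gamma z(\gamma)\int_0^1\E\big[F(\gamma,u,\omega)\mathbf 1_{\omega\not\sim\gamma}\big]\,du .
\end{equation}
This applies to~\eqref{eq:telescope}, whose terms are bounded by $2\|\phi\|_\infty$. Define
\begin{align*}
\mathcal E&=\sum_x\lambda_x\tau\int_0^1\E\big[E_x(\nu^{\omega,u},\phi^{\omega,u})\mathbf 1_{\omega\not\sim x}\big]\,du,\\
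\mathcal D&=\sum_x\lambda_x\tau\int_0^1\E\big[D_x(\nu^{\omega,u})\mathbf 1_{\omega\not\sim x}\big]\,du .
\end{align*}
By Lemma~\ref{lem:cluster}, single marks contribute at most $-\mathcal E/72$ to~\eqref{eq:telescope}, and clusters with $2\le|\gamma|\le p$ contribute at most $0$. For larger clusters we use part (iii). Its terms are nonnegative, and $\mathbf 1_{\omega\not\sim\gamma}\le\mathbf 1_{\omega\not\sim x}$ whenever $\gamma_x>0$. After this replacement the integrals no longer depend on $\gamma$, and~\eqref{eq:tree} gives
\[
\nu\big(Q^n\phi-\log P_\tau e^\phi\big)\le-\frac{\mathcal E}{72}+\vartheta\,\big(\mathcal E+n^{-2p}\mathcal D\big),\qquad\vartheta=\sum_{k>p}A^k(e\Gamma\tau)^{k-1}.
\]
Take $c_0=1/(144eA^2)$. Then $\vartheta\le2A(eA\Gamma\tau)^p\le1/72$, so the terms in $\mathcal E$ can be dropped:
\begin{equation}
\label{eq:activity}
\nu\big(Q^n\phi-\log P_\tau e^\phi\big)\le2A(eA)^p\,(\Gamma\Dt/n)^p\,\mathcal D .
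\end{equation}

\medskip\noindent\emph{Step 3: $\mathcal D\le2\,\EP_n(\nu)$.}
If the marks are applied in an order with types $x_1,x_2,\dots$, the mean heat is $\sum_j\nu K_{x_1}\cdots K_{x_{j-1}}g_{x_j}$. By~\eqref{eq:swap} and commutation, this sum is unchanged when two consecutive marks of unrelated types are exchanged. We may therefore compute the heat by applying the clusters one after another. Their internal orders are independent, so the mean heat given $\omega$ is $\sum_jH_j$, where $H_j$ is the mean heat of $\gamma^j$ started from $\nu_{j-1}$.

Sum Lemma~\ref{lem:second} along a fixed order of the marks of $\gamma^j$, and then average over this order, using the concavity of $\Ent$. This gives
\[
\Ent(\nu_j)-\Ent(\nu_{j-1})+H_j\ge
\begin{cases}\frac12D_x(\nu_{j-1})&\text{if $\gamma^j$ is a single mark of type $x$},\\ 0&\text{otherwise.}\end{cases}
\]
Sum over $j$ and take the expectation over $\omega$. The right-hand side becomes $\mathcal D/2$, by~\eqref{eq:mecke}. The left-hand side is at most $\EP_n(\nu)$, because $\E\,\Ent(\nu_M)\le\Ent(\nu Q^n)$. Together with~\eqref{eq:activity}, this proves the lemma with $C_0=4e^2A^3$.
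\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
First let $\tau=n\Dt\le c_0/\Gamma$. By~\eqref{eq:DV} applied to the function $\log P_\tau e^\phi$,
\[
\nu\log P_\tau e^\phi-\log\nu'P_\tau e^\phi\le R(\nu|\nu').
\]
Add the inequality of Lemma~\ref{lem:block} and take the supremum over $\phi$. This gives
\begin{equation}
\label{eq:oneblock}
R(\nu Q^n|\nu'P_\tau)\le R(\nu|\nu')+C_0(\Gamma\Dt/n)^p\,\EP_n(\nu).
\end{equation}
Now take $c=c_0/2$ and $n_0=\min\{n_*,\lfloor c_0/(2\Gamma\Dt)\rfloor\}\ge1$. Every $n\ge n_*$ is a sum of integers in $[n_0,2n_0)$, and~\eqref{eq:oneblock} applies to each of them. Since the entropy production is additive and nonnegative, iteration gives~\eqref{eq:stability} with $C_0(\Gamma\Dt/n_0)^p$ in place of $\eps$. Finally, $n_0\Gamma\Dt\ge\frac{c_0}4\min\{1,\Gamma\tau_*\}$, so we may take $C=C_0(4/c_0)^2$ in~\eqref{eq:eps}.
\end{proof}

\section{Observables, communication and the choice of time step}
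\label{sec:consequences}
In this section we assume (E) and $\Gamma\Dt\le c$. The letters $c$ and $C$ denote absolute constants that may change from line to line.

\subsection{The whole configuration at all times}
Taking $r=1$ and a constant observation in Theorem~\ref{th:main}, and then applying Pinsker's inequality, gives the following.

\begin{corollary}
\label{cor:uniform}
For every initial law $\nu$ and every $T=n\Dt\ge1/\Gamma$,
\[
R(\nu Q^n|\nu P_T)\le C(\Gamma\Dt)^{2p}R(\nu|\mu),\qquad
\|\nu Q^n-\nu P_T\|_{\mathrm{TV}}\le C(\Gamma\Dt)^p\sqrt{R(\nu|\mu)} .
\]
\end{corollary}

For a Gibbs measure with bounded finite-range interactions on $N$ sites, $R(\nu|\mu)\le\log(1/\min\mu)=O(N)$. So one time step, independent of $N$ and $T$, meets a given tolerance for the relative entropy per site. A given tolerance in total variation for the whole configuration is met by the Strang scheme with $\Dt$ of order $N^{-1/4}$. This takes $O(N^{1/4}T)$ rounds of communication, compared with the $O(N^{1/2}T^{3/2})$ rounds that commutator estimates require.

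\subsection{Coarse observables and exit times}
\begin{corollary}
\label{cor:records}
Let $\tau=n\Dt\ge1/\Gamma$, and let $X_j$ be the state at time $j\tau$, started from any law $\nu$.
\begin{enumerate}
\item[\textup{(i)}] For any function $f$ on $S$, let $\mathbb Q_r^f$ and $\mathbb P_r^f$ be the simulated and exact laws of $(f(X_j))_{0\le j<r}$. Then
\[
\limsup_{r\to\infty}\frac1rR(\mathbb Q_r^f|\mathbb P_r^f)\le C(\Gamma\Dt)^{2p}\limsup_{r\to\infty}\frac1r\Ent(\mathbb Q_r^f).
\]
\item[\textup{(ii)}] For $B\subset S$, let $\mathbb Q^B$ and $\mathbb P^B$ be the simulated and exact laws of $\Theta_B=\min\{j\ge0:X_j\notin B\}$. Suppose that for the scheme $\Theta_B$ has finite mean $\bar\Theta$, and let $\nu_{\mathrm{exit}}$ be the simulated law of $X_{\Theta_B}$. Then
\[
R(\mathbb Q^B|\mathbb P^B)\le C(\Gamma\Dt)^{2p}\Big(R(\nu|\mu)-R(\nu_{\mathrm{exit}}|\mu)+1+\log(1+\bar\Theta)\Big).
\]
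\end{enumerate}
\end{corollary}
\begin{proof}
For (i), take $Y_j=f(X_j)$ in Theorem~\ref{th:main}. For (ii), take $Y_j=\mathbf 1_{X_j\notin B}$, with $n_j=n$ if $Y_j=0$ and $n_j=0$ otherwise. Then $Y$ and $\min\{\Theta_B,r\}$ determine each other. Among laws on $\{0,1,\dots\}$ with a given mean, the geometric law has the largest entropy, so $\Ent(Y)\le1+\log(1+\bar\Theta)$. Use the identity in~\eqref{eq:free2} and let $r\to\infty$.
\end{proof}

Part (i) says that an observable which changes slowly also loses information slowly. In part (ii), a waiting time such as a nucleation time enters the error only through its logarithm and through the free energy released before the exit.

\subsection{Relaxation rates and time correlations}
For dynamical quantities defined at equilibrium, the dependence on the volume disappears completely. Inner products and norms below are those of $L^2(\mu)$.

\begin{corollary}
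\label{cor:L2}
For both schemes, $\|Q^n-P_{n\Dt}\|_{L^2(\mu)\to L^2(\mu)}\le C(\Gamma\Dt)^p$ whenever $n\Dt\ge1/\Gamma$.

Suppose in addition that $L$ is irreducible, that each $L_x$ satisfies detailed balance with respect to $\mu$, and that $Q$ is the Strang scheme. Let $\tau=2n\Dt\ge2/\Gamma$. Then the scheme reproduces each of the following with relative error at most $C(\Gamma\Dt)^2$:
\begin{enumerate}
\item[\textup{(i)}] the Dirichlet form $\langle f,(I-P_\tau)f\rangle$ of every function $f$;
\item[\textup{(ii)}] the $j$th smallest eigenvalue $\kappa_j$ of $-L$, for every $j$ with $\kappa_j\le\Gamma$, its counterpart being the $j$th smallest eigenvalue $\kappa_j^Q$ of $-\Dt^{-1}\log Q$;
\item[\textup{(iii)}] the mean of the exit time $\Theta_B$, observed at spacing $\tau$ and started from $\mu(\cdot|B)$, for every nonempty $B\subsetneq S$;
\item[\textup{(iv)}] the stationary integrated autocorrelation $\sum_{j\in\mathbb Z}\mathrm{Cov}(f(X_0),f(X_j))$ at spacing $\tau$, for every $f$.
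\end{enumerate}
\end{corollary}

\begin{proof}
Let $\eps=C(\Gamma\Dt)^{2p}$ and $\mu f=\mu g=0$. Apply~\eqref{eq:stability} and~\eqref{eq:free} with $\nu=(1+sf)\mu$ and $\nu'=(1+sg)\mu$. Comparing the terms of order $s^2$ as $s\to0$ gives
\begin{equation}
\label{eq:linear}
\|(Q^n)^*f-P_{n\Dt}^*g\|^2\le\|f-g\|^2+\eps\big(\|f\|^2-\|(Q^n)^*f\|^2\big).
\end{equation}
Both adjoints fix constants, so the choice $g=f$ proves the first claim.

Under the additional assumptions, $P_t$ and $Q$ are self-adjoint and positive definite. Put $a=\langle f,(I-Q^{2n})f\rangle$ and $b=\langle f,(I-P_\tau)f\rangle$. Take $g=zf$ with $z>0$ in~\eqref{eq:linear}, and use $2\langle Q^nf,P_{n\Dt}f\rangle\le\|Q^nf\|^2+\|P_{n\Dt}f\|^2$. The terms in $\|f\|^2$ cancel, leaving $(1-z)(zb-a)\le\eps a$. Decrease $c$ so that $\eta=\sqrt\eps$ is small. The choices $z=1\mp\eta$ give
\begin{equation}
\label{eq:forms}
\frac{1-\eta}{1+\eta}\,b\le a\le\frac{1+\eta}{1-\eta}\,b .
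\end{equation}
Adding a constant to $f$ changes neither $a$ nor $b$, so this proves (i).

For (ii), choose $n$ with $2\le\Gamma\tau\le3$. By~\eqref{eq:forms} and the min-max principle, $|e^{-\tau\kappa_j}-e^{-\tau\kappa_j^Q}|\le3\eta(1-e^{-\tau\kappa_j})$. Since $\tau\kappa_j\le3$, we get $|1-e^{-\tau(\kappa_j^Q-\kappa_j)}|\le3e^3\eta\,\tau\kappa_j$. For small $\eta$ this implies $|\kappa_j^Q-\kappa_j|\le C\eta\kappa_j$.

For (iii) and (iv), put $\mathcal F(f,u)=2\langle f,u\rangle-\langle u,(I-P_\tau)u\rangle$. By~\eqref{eq:forms}, the supremum of $\mathcal F(f,\cdot)$ over any linear subspace changes by a factor $1+O(\eta)$ when $P_\tau$ is replaced by $Q^{2n}$. The mean exit time in (iii) equals
\[
\frac1{\mu(B)}\sum_{j\ge0}\big\langle\mathbf 1_B,(\mathbf 1_BP_\tau\mathbf 1_B)^j\mathbf 1_B\big\rangle=\frac1{\mu(B)}\ \sup_{u=0\text{ off }B}\mathcal F(\mathbf 1_B,u),
\]
which proves (iii). For centered $f$, the sum in (iv) equals $2\sup_u\mathcal F(f,u)-\|f\|^2$. Here $\sup_u\mathcal F(f,u)=\langle f,(I-P_\tau)^{-1}f\rangle\ge\|f\|^2$, so the relative error at most doubles.
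\end{proof}

With two groups, the Lie and Strang matrices are similar. Part (ii) then holds for the Lie scheme as well, with the same second-order accuracy.

\section{Markov chain examples and sharpness}
\label{sec:examples}
In this section $\Dt\le1$, $c'$ denotes positive absolute constants, and
\[
\zeta=\frac{\tanh(\Dt/2)}{\Dt/2},\qquad\text{so that}\qquad1-\zeta\ge c'\Dt^2 .
\]

\subsection{Crossing a barrier}
Let $S=\{\mathsf a,\mathsf b,\mathsf c\}$ and $0<s\le1$. There are two event types, each forming a group. The first has the jumps $\mathsf a\to\mathsf b$ at rate $s$ and $\mathsf b\to\mathsf a$ at rate $1$. The second is the same with $\mathsf c$ in place of $\mathsf a$. Detailed balance holds with $\mu\propto(1,s,1)$, and we may take $\Gamma=4$.

The operators $-L_1/(1+s)$ and $-L_2/(1+s)$ are the orthogonal projections onto $(s,-1,0)$ and $(0,-1,s)$. The cosine of the angle between these vectors is $1/(1+s)$. On centered functions, the Strang matrix therefore has determinant $e^{-2(1+s)\Dt}$ and trace $2e^{-(1+s)\Dt}+(1-e^{-(1+s)\Dt})^2/(1+s)^2$. Its eigenvalues there are $e^{-(1+s\pm z)\Dt}$, where
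\[
\sinh(z\Dt/2)=\frac{\sinh((1+s)\Dt/2)}{1+s}.
\]
As $s\to0$, the slow rate is $1+s-z=\zeta s+O(s^2)$. The exact slow rate is $s$, with eigenfunction $(1,0,-1)$. So the order in Corollary~\ref{cor:L2}(ii) is attained by arbitrarily small rates.

Now let $n=\lceil1/(s\Dt)\rceil$ and $T=n\Dt$, and let $s\to0$. By stationarity, $Q^j(\mathsf a,\mathsf b)$ and $Q^j(\mathsf c,\mathsf b)$ are at most $s$ for all $j$. Hence also $Q^n(\mathsf b,\mathsf b)\le Q(\mathsf b,\mathsf b)^n+s\to0$. By reversibility, $Q^n(\mathsf a,\mathsf c)=Q^n(\mathsf c,\mathsf a)$. Since the trace of $Q^n$ tends to $1+e^{-\zeta}$, we conclude that
\[
Q^n(\mathsf a,\mathsf a)\to\tfrac12(1+e^{-\zeta}),\qquad\text{whereas}\qquad P_T(\mathsf a,\mathsf a)\to\tfrac12(1+e^{-1}).
\]
By Pinsker's inequality, $R(\delta_{\mathsf a}Q^n|\delta_{\mathsf a}P_T)\ge c'\Dt^4$ for small $s$, while $R(\delta_{\mathsf a}|\mu)\le\log3$. Taking $N$ independent copies multiplies both relative entropies by $N$ and leaves $\Gamma$ unchanged. The entropy bound of Corollary~\ref{cor:uniform} for Strang is thus attained up to a constant, for every $N$ and at arbitrarily large times.

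The information term is also needed. Start one copy from $\mu$ and record its state $r$ times at spacing $T$. Then $\EP=0$ and $\mathcal I\le r\log3$, while the chain rule gives $R(\mathbb Q|\mathbb P)\ge c'r\Dt^4$.

For the Lie scheme take $s=1$ and $\Dt=1/n$. Then
\[
Q_{\mathrm{Lie}}^n=e^{\Dt L_1/2}\,Q_{\mathrm{Strang}}^n\,e^{-\Dt L_1/2}=P_1+\tfrac{\Dt}2[L_1,P_1]+O(\Dt^2).
\]
The commutator is nonzero, because $L=\log P_1$ does not commute with $L_1$. For some initial state the relative entropy at time $1$ is therefore at least $c'\Dt^2$ for small $\Dt$.

\subsection{A driven particle}
Consider one particle on a ring of $M$ sites, jumping to the right at rate $2/3$ and to the left at rate $1/3$. Given $T=n\Dt$, choose $M$ even with $2T\le M\le2T+2$, and start the particle at $0$. The event types are the bonds, and the two groups are the even and the odd bonds. Condition (D) holds with $\Gamma=6$, and $\EP_n(\delta_0)=O(T)$.

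Apart from its first and last phases, the Strang scheme alternates between the two groups in phases of length $\Dt$. A particle that begins a phase at the left end of its active bond finishes at the right end with probability $\alpha=\frac23(1-e^{-\Dt})$. In the opposite direction the probability is $\beta=\frac13(1-e^{-\Dt})$. The end at which successive phases begin is a two-state Markov chain that stays at ``left'' with probability $\alpha$ and at ``right'' with probability $\beta$. In its stationary state, the mean displacement per phase is
\[
\frac{\alpha(1-\beta)-\beta(1-\alpha)}{2-\alpha-\beta}=\tfrac13\tanh(\Dt/2).
\]
There are two phases per step, so the scheme has velocity $\zeta/3$. The exact velocity is $1/3$.

Let $B$ be the arc $[0,(1+\zeta)T/6]$. As $T\to\infty$, the law of large numbers gives $Q^n(0,B)\to1$. For the exact process to be in $B$, its displacement must be at most $(1+\zeta)T/6$ or at least $M$. Chernoff bounds for Poisson variables then give $P_T(0,B)\le2e^{-c'\Dt^4T}$. Hence, for large $T$,
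\[
R(\delta_0Q^n|\delta_0P_T)\ge Q^n(0,B)\log\frac1{P_T(0,B)}-\log2\ge c'\Dt^4T .
\]
Theorem~\ref{th:main} is therefore sharp under (D). Moreover, the uniform measure $\mu$ is stationary for $L$, and $R(\delta_0|\mu)=\log M=O(\log T)$. So Corollary~\ref{cor:uniform} would be false if (E) were weakened to $\mu L=0$.

\section{Conclusions}
The information lost by the Lie and Strang schemes is bounded by the entropy that a simulation produces together with the information that is extracted from it. For dynamics in detailed balance, this gives error bounds that are uniform in time and volume without any knowledge of the mixing time. It justifies choosing the communication window from the local rates, also for critical and metastable systems. For driven dynamics the error can grow linearly in time, and the entropy production bounds that growth.

The result has three limitations. The absolute constants given by the proof are far too large for numerical use, so a practical choice of $\Dt$ still calls for estimators such as those of~\cite{GKR}. Models with strictly irreversible reactions and no common invariant measure satisfy neither (E) nor (D). Finally, after a quench in a large volume, a small relative entropy per site controls a macroscopic observable through~\eqref{eq:DV} only when the exact law of that observable is exponentially concentrated; no such condition is needed in Corollary~\ref{cor:L2} or in the total variation bound.

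\begin{thebibliography}{99}

\bibitem{ShimAmar}
Y.~Shim and J.~G. Amar.
\newblock Semirigorous synchronous sublattice algorithm for parallel kinetic Monte Carlo simulations of thin film growth.
\newblock {\em Phys. Rev. B}, 71:125432, 2005.

\bibitem{spparks}
S.~Plimpton et al.
\newblock Crossing the mesoscale no-man's land via parallel kinetic Monte Carlo.
\newblock Sandia Report SAND2009-6226, 2009.

\bibitem{AKPTX}
G.~Arampatzis, M.~A. Katsoulakis, P.~Plech\'a\v{c}, M.~Taufer, and L.~Xu.
\newblock Hierarchical fractional-step approximations and parallel kinetic Monte Carlo algorithms.
\newblock {\em J. Comput. Phys.}, 231:7795--7814, 2012.

\bibitem{AKP}
G.~Arampatzis, M.~A. Katsoulakis, and P.~Plech\'a\v{c}.
\newblock Parallelization, processor communication and error analysis in lattice kinetic Monte Carlo.
\newblock {\em SIAM J. Numer. Anal.}, 52:1156--1182, 2014.

\bibitem{Wang}
X.~Wang, S.~Zhou, X.~Wang, Y.-C. Zheng, S.~Zhang, and T.~Li.
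\newblock Lindbladian simulation with commutator bounds.
\newblock arXiv:2603.28602, 2026.

\bibitem{MST}
J.~C. Mattingly, A.~M. Stuart, and M.~V. Tretyakov.
\newblock Convergence of numerical time-averaging and stationary measures via Poisson equations.
\newblock {\em SIAM J. Numer. Anal.}, 48:552--577, 2010.

\bibitem{Mitrophanov}
A.~Yu. Mitrophanov.
\newblock Sensitivity and convergence of uniformly ergodic Markov chains.
\newblock {\em J. Appl. Probab.}, 42:1003--1014, 2005.

\bibitem{GKR}
K.~Gourgoulias, M.~A. Katsoulakis, and L.~Rey-Bellet.
\newblock Information metrics for long-time errors in splitting schemes for stochastic dynamics and parallel KMC.
\newblock arXiv:1511.08240, 2015.

\bibitem{GKR2}
K.~Gourgoulias, M.~A. Katsoulakis, and L.~Rey-Bellet.
\newblock Information criteria for quantifying loss of reversibility in parallelized KMC.
\newblock arXiv:1605.02375, 2016.

\bibitem{Dupuis}
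P.~Dupuis, M.~A. Katsoulakis, Y.~Pantazis, and P.~Plech\'a\v{c}.
\newblock Path-space information bounds for uncertainty quantification and sensitivity analysis of stochastic dynamics.
\newblock {\em SIAM/ASA J. Uncertain. Quantif.}, 4:80--111, 2016.

\bibitem{PAE}
K.~Ptaszy\'nski, T.~Aslyamov, and M.~Esposito.
\newblock Dissipation bounds precision of current response to kinetic perturbations.
\newblock arXiv:2406.08361, 2024.

\bibitem{BRS}
V.~I. Bogachev, M.~R\"ockner, and S.~V. Shaposhnikov.
\newblock Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations.
\newblock {\em J. Funct. Anal.}, 271:1262--1300, 2016.

\bibitem{BRRY}
M.~Braverman, A.~Rao, R.~Raz, and A.~Yehudayoff.
\newblock Pseudorandom generators for regular branching programs.
\newblock {\em SIAM J. Comput.}, 43:973--986, 2014.

\bibitem{DHW}
D.~Dmitriev, Z.~Huang, and Y.~Wei.
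\newblock Efficient sampling with discrete diffusion models: sharp and adaptive guarantees.
\newblock arXiv:2602.15008, 2026.

\bibitem{SagawaUeda}
T.~Sagawa and M.~Ueda.
\newblock Nonequilibrium thermodynamics of feedback control.
\newblock {\em Phys. Rev. E}, 85:021104, 2012.

\bibitem{MizutaKuwahara}
K.~Mizuta and T.~Kuwahara.
\newblock Trotterization is substantially efficient for low-energy states.
\newblock arXiv:2504.20746, 2025.

\bibitem{AAV}
A.~Anshu, I.~Arad, and T.~Vidick.
\newblock Simple proof of the detectability lemma and spectral gap amplification.
\newblock {\em Phys. Rev. B}, 93:205142, 2016.

\bibitem{Harris}
T.~E. Harris.
\newblock Nearest-neighbor Markov interaction processes on multidimensional lattices.
\newblock {\em Adv. Math.}, 9:66--89, 1972.

\bibitem{CoverThomas}
T.~M. Cover and J.~A. Thomas.
\newblock {\em Elements of Information Theory}.
\newblock Wiley, New York, 1991.

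\bibitem{LebowitzSpohn}
J.~L. Lebowitz and H.~Spohn.
\newblock A Gallavotti--Cohen-type symmetry in the large deviation functional for stochastic dynamics.
\newblock {\em J. Stat. Phys.}, 95:333--365, 1999.

\end{thebibliography}

\end{document}
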